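\documentclass[a4paper,11pt]{article}
\usepackage[small]{titlesec}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,top=3.5cm,bottom=3.5cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tra}{\mathrm{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\LB}{\mathcal{L}}
\newcommand{\II}{\mathrm{I\!I}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the anisotropic Poincar\'e inequality\\ for odd functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the anisotropic Poincar\'e inequality for odd functions due to Armeniakos, Kolesnikov and Ulivelli and, independently, to Cordero-Erausquin, Livshyts and Rotem. The proof consists of one application of the classical Brascamp--Lieb inequality, followed by a convolution on the real line. It needs neither polar coordinates nor inequalities on hypersurfaces, and it shows that the squared norm can be replaced by any even function with positive definite Hessian. We also derive the known applications: a strengthened Brascamp--Lieb inequality for even functions and two dimensional Brunn--Minkowski inequalities.
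\end{abstract}

\section{Introduction}

By the Brunn--Minkowski inequality, the Lebesgue measure on $\R^n$ satisfies
\begin{equation}\label{eq:BM}
\mu((1-t)A+tB)^{p}\geq(1-t)\mu(A)^{p}+t\mu(B)^{p},\qquad t\in[0,1],
\end{equation}
with $p=1/n$, for all convex bodies $A$ and $B$. For a general log-concave measure, only the limiting case $p=0$ survives. Symmetry can restore a positive exponent. For the Gaussian measure and origin-symmetric bodies, Kolesnikov and Livshyts \cite{KL} proved \eqref{eq:BM} with $p=1/(2n)$, and Eskenazis and Moschidis \cite{EM} reached $p=1/n$, answering a question of Gardner and Zvavitch \cite{GZ}. An earlier result in the same spirit is the Gaussian (B) inequality of Cordero-Erausquin, Fradelizi and Maurey \cite{CFM}.

\medskip

In these works, symmetry enters through a Poincar\'e inequality applied to the partial derivatives of an even function, which are odd. In the Gaussian case, the required estimate follows at once from the variance inequality of Brascamp and Lieb \cite{BL}. Cordero-Erausquin and Rotem \cite[Theorem 4]{CR} found a weighted substitute for rotationally invariant measures. It was recently extended to densities depending on an arbitrary smooth norm $\|\cdot\|_K$ by Armeniakos, Kolesnikov and Ulivelli \cite[Theorem 1.2]{AKU} and by Cordero-Erausquin, Livshyts and Rotem \cite[Theorem 1.8]{CLR}.

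The existing proofs follow the scheme of \cite{CR}. In the version of \cite{AKU}, one integrates in polar coordinates adapted to $K$ and applies a one-dimensional inequality on each ray. On each dilate of $\partial K$ one then uses the boundary Poincar\'e inequality of Colesanti \cite{Col} and Kolesnikov and E.~Milman \cite{KM18}, rewritten in the centroaffine metric. The two estimates are finally recombined by splitting the inverse Hessian of $\|\cdot\|_K^2/2$ into radial and tangential parts.

\paragraph{Main results.}
Our aim is to prove this inequality without any of those steps. A \emph{smooth} convex body has $C^2$ boundary with positive principal curvatures, $D$ denotes the gradient, and \emph{increasing} is meant in the weak sense.

\begin{theorem}[\cite{AKU,CLR}]\label{thm:odd}
Let $K\subset\R^n$ be a smooth origin-symmetric convex body and set $\Phi=\|\cdot\|_K^2/2$. Let $w\in C^1((0,\infty))$ be increasing, let $V:\R^n\to\R\cup\{+\infty\}$ be even and convex, and let $\di\eta=e^{-V(x)-w(\|x\|_K)}\di x$. Then every odd $\varphi\in C^1(\R^n)$ satisfies
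\begin{equation}\label{eq:odd}
\int_{\R^n}\frac{w'(\|x\|_K)}{\|x\|_K}\,\varphi^2\di\eta
\leq\int_{\R^n}\langle(D^2\Phi)^{-1}D\varphi,D\varphi\rangle\di\eta.
\end{equation}
\end{theorem}

Neither the measure nor the integrals are required to be finite. The homogeneity of $\Phi$ turns out to be irrelevant, and we obtain Theorem~\ref{thm:odd} from the following statement, which appears to be new in this generality.

\begin{theorem}\label{thm:general}
Let $\Phi\in C^2(\R^n)$ be even with $D^2\Phi>0$, and let $g$ be an increasing $C^1$ function on the range of $\Phi$. Let $V:\R^n\to\R\cup\{+\infty\}$ be even and convex, and let $\di\eta=e^{-V-g(\Phi)}\di x$. Then every odd $\varphi\in C^1(\R^n)$ satisfies
\begin{equation}\label{eq:general}
\int_{\R^n}g'(\Phi)\,\varphi^2\di\eta
\leq\int_{\R^n}\langle(D^2\Phi)^{-1}D\varphi,D\varphi\rangle\di\eta.
\end{equation}
\end{theorem}

For $g(s)=s$ this follows directly from the Brascamp--Lieb inequality, as noted for norms in \cite{CLR}. The difficulty is that $g$ is arbitrary, so that $\eta$ need not be log-concave. The idea of the proof is that \eqref{eq:general} is \emph{linear} in the profile $\rho=e^{-g}$. It is therefore enough to check it on profiles that approximate Dirac masses. If $\psi$ is convex and increasing, then the Brascamp--Lieb inequality, with potential $V+\psi(\Phi)$ and test function $\psi'(\Phi)\varphi$, gives exactly the inequality for $\rho=\psi'e^{-\psi}$. When $\psi$ is a steep exponential, this profile is an approximate Dirac mass.

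\medskip

We also derive from Theorem~\ref{thm:general} the three applications stated in the introduction of \cite{AKU}. In the first two, $K$ and $\Phi$ are as in Theorem~\ref{thm:odd}, the constants $0<\alpha\leq\beta$ are such that
\begin{equation}\label{eq:pinching}
\alpha\,\Id\leq D^2\Phi\leq\beta\,\Id\quad\text{on }\R^n\setminus\{0\},
\end{equation}
and, with $\gamma=\alpha/\beta$, the increasing function $w\in C^2((0,\infty))$ satisfies
\begin{equation}\label{eq:profile}
w''(s)+\gamma\,\frac{w'(s)}{s}\geq0,\qquad s>0.
\end{equation}
We write $W=w(\|\cdot\|_K)$.

\begin{theorem}[{\cite[Theorem 1.3]{AKU}}]\label{thm:even}
Assume \eqref{eq:pinching} and \eqref{eq:profile}. Let $V\in C^2(\R^n)$ be even and convex, and suppose that $\di\eta=e^{-V-W}\di x$ is a probability measure. Then every even $\varphi\in C^1(\R^n)$ satisfies
\[
\Var_\eta(\varphi)\leq\int_{\R^n}\Big\langle\Big(D^2W+\gamma\frac{w'(\|x\|_K)}{\|x\|_K}D^2\Phi\Big)^{-1}D\varphi,D\varphi\Big\rangle\di\eta.
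\]
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.4]{AKU}}]\label{thm:gauge}
Assume \eqref{eq:pinching} and \eqref{eq:profile}, and suppose that $\di\mu=e^{-W}\di x$ is finite. Then \eqref{eq:BM} holds with $p=\gamma/n$ for all origin-symmetric convex bodies $A,B$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.5]{AKU}}]\label{thm:pinched}
Let $V\in C^2(\R^n)$ be even, with $D^2V\geq k_1\Id$ and $\Delta V\leq k_2n$ for some $0<k_1\leq k_2$. Then $\di\mu=e^{-V}\di x$ satisfies \eqref{eq:BM} with $p=k_1/(k_2n)$ for all origin-symmetric convex bodies $A,B$.
\end{theorem}

\paragraph{Structure of the manuscript.}
Section~2 recalls the Brascamp--Lieb inequality and two standard approximations. Section~3 contains the new argument and the complete proofs of Theorems~\ref{thm:odd} and~\ref{thm:general}. Theorem~\ref{thm:even} is proved in Section~4, and Theorems~\ref{thm:gauge} and~\ref{thm:pinched} in Section~5.

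\paragraph{Further context for the results.}
The closest precedents for our argument are the weighted Brascamp--Lieb inequalities of Bobkov and Ledoux \cite{BoL} and Nguyen \cite{Ng}. They concern powers of a convex or concave function, and there too the test function is multiplied by a function of the potential. In particular, for $V=0$ and the profiles $\rho(s)=s^{-b}$, $b>n$, and $\rho(s)=(c-s)_+^b$, $b>0$, inequality \eqref{eq:general} is contained in the case $r=1$ of \cite[Theorems 1 and 2]{Ng}.

The deductions in Sections~4 and~5 follow \cite{CFM,KL,EM,CR,AKU}, and we claim no new idea there. The only change is that Theorem~\ref{thm:general} lets us smooth the norm and treat both concavity theorems at once. We do not revisit the spectral reformulation in \cite[Theorem 1.1]{AKU}, which none of the above results requires. The recently announced proof of the logarithmic Brunn--Minkowski conjecture \cite{OAI} is not used.

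\section{Preliminaries}

Integrals are over $\R^n$ unless otherwise indicated. For a positive definite matrix $M$ and $z\in\R^n$,
\begin{equation}\label{eq:dual}
\langle M^{-1}z,z\rangle=\sup_{\xi\in\R^n}\big\{2\langle z,\xi\rangle-\langle M\xi,\xi\rangle\big\}.
\end{equation}
When $M$ is only positive semidefinite, as may happen in Theorem~\ref{thm:even}, we take \eqref{eq:dual} as the definition of the left-hand side.

The only inequality quoted in Section~3 is that of Brascamp and Lieb \cite[Theorem 4.1]{BL}. Let $U\in C^2(\R^n)$ satisfy $D^2U>0$ and $\int e^{-U}\di x<\infty$. If $f\in C^1_c(\R^n)$ and $\int fe^{-U}\di x=0$, then
\begin{equation}\label{eq:BL}
\int f^2e^{-U}\di x\leq\int\langle(D^2U)^{-1}Df,Df\rangle e^{-U}\di x.
\end{equation}

Let $\chi_\eps$ be a smooth even probability density supported in the ball of radius $\eps$. An even convex $V:\R^n\to\R\cup\{+\infty\}$ with $V\not\equiv+\infty$ is the almost everywhere limit of smooth even convex functions $V_j\geq V(0)$. For instance, one can convolve $\inf_y\{V(y)+j|x-y|\}$ with $\chi_{1/j^2}$.

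Let $K$ be a smooth origin-symmetric convex body and $\Phi=\|\cdot\|_K^2/2$. Away from the origin, $D^2\Phi$ is continuous, positive definite and $0$-homogeneous. Hence \eqref{eq:pinching} holds for some $\alpha,\beta>0$, and $D\Phi$ is Lipschitz. The function $\Phi_\eps=\Phi*\chi_\eps$ is smooth, even and strictly positive, and
\begin{equation}\label{eq:mollify}
\Phi_\eps\geq\Phi,\qquad
\alpha\,\Id\leq D^2\Phi_\eps\leq\beta\,\Id,\qquad
\Phi_\eps\to\Phi\ \text{ in }C^2_{\rm loc}(\R^n\setminus\{0\}).
\end{equation}
The first of these properties is Jensen's inequality.

\section{Anisotropic Poincar\'e inequalities for odd functions}

We first prove the linear form of \eqref{eq:general}, in which the profile need not even be monotone.

\begin{proposition}\label{prop:key}
Let $\Phi$, $V$ and $\varphi$ be as in Theorem~\ref{thm:general}, and set $Q=\langle(D^2\Phi)^{-1}D\varphi,D\varphi\rangle$. For every nonnegative $\rho\in C^1_c(\R)$,
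\[
I(\rho):=\int\big(\rho(\Phi)\,Q+\rho'(\Phi)\,\varphi^2\big)e^{-V}\di x\geq0.
\]
\end{proposition}

\begin{proof}
Being even and strictly convex, $\Phi$ grows at least linearly, so the integrand has compact support. We may thus assume that $\varphi$ has compact support and, by dominated convergence, that $V$ is smooth. Then $I(\sigma)$ is defined for all $\sigma\in C^1(\R)$, it is linear in $\sigma$, and $|I(\sigma)|\leq C(\|\sigma\|_\infty+\|\sigma'\|_\infty)$.

Fix $k>0$ and $c\in\R$, and let $\psi(s)=e^{k(s-c)}$, so that $\psi',\psi''>0$. Consider
\[
U=V+\psi(\Phi),\qquad f=\psi'(\Phi)\,\varphi.
\]
Evaluating $\psi$ and its derivatives at $\Phi$, we have
\[
D^2U\geq\psi'D^2\Phi+\psi''D\Phi\otimes D\Phi>0,\qquad
Df=\psi'D\varphi+\psi''\varphi\,D\Phi.
\]
Consequently, for every $\xi\in\R^n$,
\begin{align*}
2\langle Df,\xi\rangle-\langle D^2U\xi,\xi\rangle
&\leq\psi'\big(2\langle D\varphi,\xi\rangle-\langle D^2\Phi\,\xi,\xi\rangle\big)
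+\psi''\big(2\varphi\langle D\Phi,\xi\rangle-\langle D\Phi,\xi\rangle^2\big)\\
&\leq\psi'Q+\psi''\varphi^2.
\end{align*}
Since $f$ is odd and $U$ is even, \eqref{eq:BL} applies, and together with \eqref{eq:dual} it gives
\[
\int(\psi')^2\varphi^2\,e^{-\psi-V}\di x\leq\int\big(\psi'Q+\psi''\varphi^2\big)e^{-\psi-V}\di x.
\]
As $(\psi'e^{-\psi})'=(\psi''-(\psi')^2)e^{-\psi}$, this says precisely that $I(\psi'e^{-\psi})\geq0$.

Now $(\psi'e^{-\psi})(s)=q_k(s-c)$, where $q_k(s)=kq(ks)$ and $q(s)=\exp(s-e^s)$ is a probability density on $\R$. By Fubini's theorem,
\[
I(\rho*q_k)=\int_\R\rho(c)\,I\big(q_k(\cdot-c)\big)\di c\geq0.
\]
As $k\to\infty$, we have $\rho*q_k\to\rho$ and $(\rho*q_k)'=\rho'*q_k\to\rho'$ uniformly. Hence $I(\rho)\geq0$.
\end{proof}

The two theorems now follow by a cutoff and a mollification.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Given $m$, let $\theta:\R\to[0,1]$ be smooth and decreasing, equal to $1$ on $(-\infty,m]$ and to $0$ on $[m+1,\infty)$. Choose a nonnegative $\rho\in C_c^1(\R)$ equal to $\theta e^{-g}$ on $[\Phi(0),\infty)$, the range of $\Phi$. On this range, $\rho\leq e^{-g}$ and $-\rho'\geq\theta g'e^{-g}\geq0$. Proposition~\ref{prop:key} therefore yields
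\[
\int_{\{\Phi\leq m\}}g'(\Phi)\varphi^2\di\eta\leq\int Q\di\eta,
\]
and we let $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
We may assume that the right-hand side of \eqref{eq:odd} is finite. Let $g(s)=w(\sqrt{2s})$, so that $g(\Phi)=w(\|x\|_K)$ and $g'(\Phi)=w'(\|x\|_K)/\|x\|_K$. Apply Theorem~\ref{thm:general} to $\Phi_\eps$ and let $\eps\to0$. By \eqref{eq:mollify},
\[
e^{-g(\Phi_\eps)}(D^2\Phi_\eps)^{-1}\leq\frac\beta\alpha\,e^{-g(\Phi)}(D^2\Phi)^{-1}\quad\text{on }\R^n\setminus\{0\}.
\]
Dominated convergence on the right and Fatou's lemma on the left give \eqref{eq:odd}.
\end{proof}

\begin{remark}
Proposition~\ref{prop:key} is sharp for every $\Phi$ and $\rho$. Indeed, if $V=0$ and $\varphi=\partial_i\Phi$, then $Q=\partial_{ii}\Phi$ and $I(\rho)=\int\partial_i\big(\rho(\Phi)\,\partial_i\Phi\big)\di x=0$.
\end{remark}

\section{The strong Brascamp--Lieb inequality for even functions}

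For a potential $U$, we write $\LB_Uu=\Delta u-\langle DU,Du\rangle$. All three applications rest on the next estimate. Subtracting a multiple of $\Phi$ from $u$ is the device of \cite{EM}, in the form used in \cite[Section 5]{AKU}.

\begin{lemma}\label{lem:second}
In the setting of Theorem~\ref{thm:general}, suppose that $D^2\Phi\geq\alpha\,\Id$ with $\alpha>0$, and let $W=g(\Phi)$. Let $u\in C^2(\R^n)$ be even and let $\lambda\in\R$. If $u-\lambda\Phi$ or $\eta$ has compact support, and $\lambda=0$ in the former case, then
\[
\int\|D^2u\|_{\rm HS}^2\di\eta\geq\alpha\int\big(g'(\Phi)|Du|^2+2\lambda\,\LB_Wu-\lambda^2\Delta\Phi\big)\di\eta.
\]
\end{lemma}

\begin{proof}
Apply \eqref{eq:general} to the odd functions $\partial_i(u-\lambda\Phi)$ and sum over $i$. With $H=D^2\Phi$, the resulting integrands on the left and on the right satisfy, respectively,
\begin{align*}
g'(\Phi)|Du-\lambda D\Phi|^2&\geq g'(\Phi)|Du|^2-2\lambda\langle DW,Du\rangle,\\
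\tra\big((D^2u-\lambda H)H^{-1}(D^2u-\lambda H)\big)&\leq\alpha^{-1}\|D^2u\|_{\rm HS}^2-2\lambda\Delta u+\lambda^2\Delta\Phi.
\end{align*}
All the terms are integrable, and the claim follows by rearranging.
\end{proof}

Assume now \eqref{eq:pinching} and \eqref{eq:profile}, and let $g(s)=w(\sqrt{2s})$. For $\eps\geq0$, with $\Phi_0=\Phi$, set
\[
W_\eps=g(\Phi_\eps),\qquad M_\eps=D^2W_\eps+\gamma g'(\Phi_\eps)D^2\Phi_\eps.
\]
Thus $W_\eps\geq W_0=W$, and $M_0$ is the matrix in Theorem~\ref{thm:even}. The function $N=\sqrt{2\Phi_\eps}$ is convex, since for $\eps>0$ it equals $\big(\int\|x-y\|_K^2\chi_\eps(y)\di y\big)^{1/2}$. Using $W_\eps=w(N)$ and $\gamma D^2\Phi_\eps\leq\alpha\,\Id$, we find (away from the origin if $\eps=0$)
\begin{equation}\label{eq:positive}
D^2W_\eps+\alpha g'(\Phi_\eps)\Id\geq M_\eps
=\Big(w''(N)+\gamma\frac{w'(N)}{N}\Big)DN\otimes DN+(1+\gamma)w'(N)D^2N\geq0.
\end{equation}

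We recall two facts about a finite measure $\di\nu=e^{-U}\di x$ with $U\in C^2(\R^n)$. The first is Bochner's identity,
\begin{equation}\label{eq:bochner}
\int(\LB_Uu)^2\di\nu=\int\big(\|D^2u\|_{\rm HS}^2+\langle D^2U\,Du,Du\rangle\big)\di\nu,\qquad u\in C_c^\infty(\R^n).
\end{equation}
The second is that $\LB_U(C_c^\infty(\R^n))$ is dense among the functions of mean zero in $L^2(\nu)$; see \cite[Lemma 3]{CFM}. No convexity is needed here. Indeed, any $f\in L^2(\nu)$ orthogonal to this space solves $\LB_Uf=0$ and lies in $H^1_{\rm loc}$ by elliptic regularity. Hence $\int|D(\zeta f)|^2\di\nu=\int f^2|D\zeta|^2\di\nu$ for every cutoff $\zeta$, and dilating $\zeta$ shows that $f$ is constant.

\begin{proof}[Proof of Theorem~\ref{thm:even}]
Choose a smooth even $G\geq0$ with $D^2G\geq\Id$, growing so fast that $(\varphi^2+|D\varphi|^2)e^{-\delta G}$ is bounded for every $\delta>0$. For $\eps,\delta>0$, let $U=V+\delta G+W_\eps$ and $\di\nu=e^{-U}\di x$, so that $\nu\leq\eta$.

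Let $u\in C_c^\infty(\R^n)$ be even. We apply Lemma~\ref{lem:second} to $\Phi_\eps$ and $V+\delta G$, with $\lambda=0$. Together with \eqref{eq:positive} and \eqref{eq:bochner}, it gives
\[
\int(\LB_Uu)^2\di\nu\geq\int\langle(M_\eps+\delta\,\Id)Du,Du\rangle\di\nu.
\]
If $\overline\varphi$ is the mean of $\varphi$ with respect to $\nu$, integration by parts and \eqref{eq:dual} then show that
\[
\int\big(2(\varphi-\overline\varphi)\LB_Uu-(\LB_Uu)^2\big)\di\nu
\leq\int\langle(M_\eps+\delta\,\Id)^{-1}D\varphi,D\varphi\rangle\di\nu.
\]
By density and symmetrization, we may let $\LB_Uu\to\varphi-\overline\varphi$ in $L^2(\nu)$ with $u$ even. Since $\nu(\R^n)\leq1$, we obtain
\[
\frac12\iint(\varphi(x)-\varphi(y))^2\di\nu(x)\di\nu(y)
\leq\int(\varphi-\overline\varphi)^2\di\nu
\leq\int\langle(M_\eps+\delta\,\Id)^{-1}D\varphi,D\varphi\rangle\di\nu.
\]
As $\eps\to0$, the last integral converges, by dominated convergence, to
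\[
\int\langle(M_0+\delta\,\Id)^{-1}D\varphi,D\varphi\rangle e^{-\delta G}\di\eta
\leq\int\langle M_0^{-1}D\varphi,D\varphi\rangle\di\eta.
\]
We conclude by applying Fatou's lemma to the double integral, first as $\eps\to0$ and then as $\delta\to0$.
\end{proof}

\section{Dimensional concavity for norm-dependent and pinched potentials}

Theorems~\ref{thm:gauge} and~\ref{thm:pinched} are both limiting cases of the following statement. Its proof is the reduction of Kolesnikov and Livshyts \cite[Lemma 2.3]{KL}, which we spell out because our measures need not be log-concave.

\begin{proposition}\label{prop:concavity}
Let $\Phi\in C^\infty(\R^n)$ be even, with $D^2\Phi\geq\alpha\,\Id$ and $\Delta\Phi\leq\beta n$ for some $\alpha,\beta>0$. Let $g$ be smooth and increasing on the range of $\Phi$, and suppose that $W=g(\Phi)$ satisfies
\begin{equation}\label{eq:hyp}
D^2W+\alpha g'(\Phi)\Id\geq0.
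\end{equation}
Then $\di\mu=e^{-W}\di x$ satisfies \eqref{eq:BM} with $p=\alpha/(\beta n)$ for all origin-symmetric convex bodies $A,B$.
\end{proposition}

\begin{proof}
By approximation, we may assume that $A$ and $B$ have $C^\infty$ boundaries with positive curvatures. Let $A_t=(1-t)A+tB$ and $m(t)=\mu(A_t)$, and fix $t\in(0,1)$. On $\partial A_t$, we denote by $\mathbf n$ the outer unit normal, by $\nabla$ the tangential gradient and by $\II$ the second fundamental form. We also write $\di\mu$ for $e^{-W}\di\mathcal H^{n-1}$ there. Set $\mathrm H_\mu=\tra\,\II-\langle DW,\mathbf n\rangle$ and $f=(h_B-h_A)\circ\mathbf n$, where $h_A$ and $h_B$ are the support functions.

We use two identities, valid for any smooth $W$. The first consists of the variation formulas (\cite[proof of Theorem 6.6]{KM18}, \cite[Proposition 3.2]{KL})
\[
m'=\int_{\partial A_t}f\di\mu,\qquad
m''=\int_{\partial A_t}\big(\mathrm H_\mu f^2-\langle\II^{-1}\nabla f,\nabla f\rangle\big)\di\mu.
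\]
The second is the weighted Reilly formula \cite[Theorem 1.1]{KM17}: if $u\in C^\infty(A_t)$ has normal derivative $f$, then
\begin{align*}
\int_{A_t}(\LB_Wu)^2\di\mu={}&\int_{A_t}\big(\|D^2u\|_{\rm HS}^2+\langle D^2W\,Du,Du\rangle\big)\di\mu\\
&+\int_{\partial A_t}\big(\mathrm H_\mu f^2-2\langle\nabla u,\nabla f\rangle+\langle\II\,\nabla u,\nabla u\rangle\big)\di\mu.
\end{align*}
By \eqref{eq:dual}, the boundary term is at least $m''$.

Let $c=m'/m$. The Neumann problem $\LB_Wu=c$ in $A_t$, $\partial_{\mathbf n}u=f$, has a smooth solution, which is unique up to constants and hence even. Extend it to a smooth even function on $\R^n$. We apply Lemma~\ref{lem:second} with $\lambda=c/(\beta n)$, taking $V=0$ on $A_t$ and $V=+\infty$ elsewhere. In view of \eqref{eq:hyp}, it gives
\[
\int_{A_t}\big(\|D^2u\|_{\rm HS}^2+\langle D^2W\,Du,Du\rangle\big)\di\mu
\geq\alpha(2\lambda c-\lambda^2\beta n)\,m=pc^2m.
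\]
The Reilly formula now yields $c^2m\geq pc^2m+m''$, that is, $mm''\leq(1-p)(m')^2$. Thus $m^p$ is concave.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauge}]
Fix $\eps>0$. If $w$ is smooth, then \eqref{eq:mollify} and \eqref{eq:positive} show that Proposition~\ref{prop:concavity} applies to $e^{-W_\eps}\di x$, with $p=\gamma/n$. A general $w$ is the locally uniform limit on $(0,\infty)$ of averages $\int w(e^\tau s)\kappa(\tau)\di\tau$, where $\kappa$ is a mollifier on $\R$. These are smooth, increasing and satisfy \eqref{eq:profile}. Since $\Phi_\eps>0$, the conclusion for $e^{-W_\eps}\di x$ passes to the limit. Finally, we let $\eps\to0$, using $e^{-W_\eps}\leq e^{-W}$ and dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pinched}]
Apply Proposition~\ref{prop:concavity} with $\Phi=V*\chi_\eps$, $g(s)=s$, $\alpha=k_1$ and $\beta=k_2$, and let $\eps\to0$.
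\end{proof}

\paragraph{AI use disclosure.} The arguments and the text of this manuscript were produced by an AI system.

\end{document}
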